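\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\lamb}{\boldsymbol{\lambda}}
\newcommand{\Lamb}{\boldsymbol{\Lambda}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{I}_{\{#1\}}}

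\title{Local Randomized Scheduling for Queueing Networks:\\ A Sharp Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shah and Shin gave a randomized scheduling algorithm that is throughput optimal for wireless networks and for buffered circuit switched networks. It requires each queue to know the size of the longest queue in the network. They conjectured that it remains optimal when queue $i$ uses only the local weight $f(Q_i)$, with $f(x)=\log\log(x+e)$. We prove this conjecture for both models, and we determine which weights work. For nondecreasing $f$ that is concave or slowly varying, the local algorithm is throughput optimal on all networks if and only if $f(x)\to\infty$ and $f(x)=o(\log x)$. A fixed network tolerates more: the weight $\gamma\log(1+x)$, which gives polynomial access rates, stabilizes its entire capacity region when $\gamma$ is below an explicit positive constant. No such constant serves all networks, since each $\gamma>0$ fails on an interference graph with at most $3/\gamma+6$ nodes.
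\end{abstract}

\noindent\textbf{AMS subject classifications.} Primary 60K20, 68M12; secondary 68M20.

\noindent\textbf{Keywords.} Wireless medium access, buffered circuit switched network, CSMA, stability, piecewise linear Lyapunov function, metastability.

\section{Introduction}

Queues that share the resources of a communication network must agree on which of them is served. We study two instances of this problem. In a wireless network, nodes that interfere cannot transmit together. In a buffered circuit switched network, a flow occupies every link of its route until it completes. In both, one would like each queue to act on its own backlog alone, and the network to be stable whenever any algorithm could make it so.

The maximum weight policy of Tassiulas and Ephremides \cite{TE} has the second property, but it is centralized. Rajagopalan, Shah and Shin \cite{RSS} and Shah and Shin \cite{SS} imitate it by a simple random dynamics on schedules, in which queue $i$ competes with an intensity governed by a weight $W_i$. The main theorems of \cite{SS} establish throughput optimality in both models for
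\[
W_i=\max\Bigl\{f(Q_i),\sqrt{f(Q_{\max})}\Bigr\},\qquad f(x)=\log\log(x+e).
\]
The global term makes every weight change slowly, so that the law of the schedule can follow its equilibrium. Shah and Shin close their paper with the conjecture that $W_i=f(Q_i)$ suffices.

Later work has gone in two directions. The first avoids global information by using other algorithms. The algorithm of Jiang and Walrand \cite{JW} adapts to measured rates and is rate stable \cite{JSSW}. That of Shah, Shin and Tetali \cite{SST} is positive recurrent without messages; in it each node keeps counters from which it learns the weights of its neighbors.

The second direction seeks faster growing $f$, which is expected to reduce delay. Ghaderi and Srikant \cite{GS} allow $f(x)=\log(1+x)/g(x)$ with $g$ increasing arbitrarily slowly to infinity. They retain a term involving $Q_{\max}$, and they conjecture that the logarithm is the limit. For a closely related model, Ghaderi, Borst and Whiting \cite{GBW} prove instability on a graph with six nodes when deactivation rates are $o(x^{-\gamma})$ for some $\gamma>1$. They suggest, without proof, that any positive power can be unstable on a large enough graph, and that small powers are stable on a fixed graph. For small powers Castiel \cite{Cas} obtains the fluid limit until the first queue empties, and for all time on complete graphs.

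\subsection{Contributions}

We analyze the local rule $W_i=f(Q_i)$ and prove three results. The first is that on every network of either type, it is throughput optimal for each unbounded, slowly varying $f$ that stays below a small multiple of $\log x$. This contains the conjecture of \cite{SS} and removes $Q_{\max}$ for the weights of \cite{GS}. To our knowledge it is also the first proof of throughput optimality with polynomial rates on general networks. The second result is that every positive multiple of $\log x$ fails on some graph. The third is the resulting characterization of the weights that work on all networks.

Short queues change as fast as the schedule does, so we make no attempt to show that the schedule is near equilibrium. We bound the time it spends in each state from above, allowing the transition rates to be perturbed in an arbitrary history dependent way. For stationary laws of time homogeneous chains, such comparisons are classical \cite{OC}, and one is used in \cite{SST}.

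When $f$ is of order $\log x$, this bound gives schedules that miss the maximum weight by a fixed fraction. The usual Lyapunov function then loses a fixed fraction of the capacity region. We avoid the loss with a piecewise linear function whose slope is a rational rounding of the weight vector. A nearly optimal schedule is \emph{exactly} optimal for the rounded weights. Extrema of affine functions whose active slope approximates the logarithm of the state appear in recent work on reaction networks \cite{OAI,PDZ}, and related barriers were proposed by Craciun \cite{Cra}. Lemma \ref{lem:round} is an explicit version of that device for slowly varying scales, and we prove it in full.

Our instability examples use the mechanism identified in \cite{GBW}, namely that the network can be trapped in an inefficient schedule. The graphs and the analysis are different.

\subsection{Organization}

Section \ref{sec:setup} defines the two models, and Section \ref{sec:main} states the algorithm and the results. Section \ref{sec:prelim} collects the tools. Stability is proved in Section \ref{sec:stable} and instability in Section \ref{sec:unstable}. Section \ref{sec:discuss} lists what remains open.

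\section{Setup}\label{sec:setup}

The models are those of \cite{SS}. There are $n$ queues, with sizes $\bQ(t)=[Q_i(t)]$. Arrivals to different queues are independent. They have rates $\lamb=[\lambda_i]$, and $A_i(t)$ counts the arrivals to queue $i$ in $(0,t]$. The schedule at time $t$ is a vector $\bx(t)$ in a finite set $\Omega\subset\Z_+^n$.

\subsection{Wireless Network}

The queues are the nodes of an interference graph, and $\Omega\subset\{0,1\}^n$ is the family of its independent sets. At each positive integer time, node $i$ receives one unit of work with probability $\lambda_i$, independently of the past. Node $i$ is \emph{active} when $x_i(t)=1$, and
\[
Q_i(t)=Q_i(0)+A_i(t)-\int_0^t x_i(v)\ind{Q_i(v)>0}\,dv .
\]

\subsection{Buffered Circuit Switched Network}

Each link $e$ has an integer capacity $C_e\ge1$, and queue $i$ feeds a route $R_i$, which is a nonempty set of links. Here $x_i(t)$ is the number of flows in service on $R_i$, and
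\[
\Omega=\Bigl\{\bx\in\Z_+^n:\ \sum_{i:\,e\in R_i}x_i\le C_e\text{ for all }e\Bigr\}.
\]
Flows join queue $i$ as a Poisson process of rate $\lambda_i$. An admitted flow leaves the queue and stays in service for an independent exponential time of mean one.

\subsection{Performance Metric}

In both models $\Omega$ is closed downwards and contains the unit vectors. Put
\[
N=|\Omega|,\qquad s=\max_{\bx\in\Omega}\|\bx\|_1 .
\]
The capacity region $\Lamb$ is the convex hull of $\Omega$. Let $\Lamb^o$ consist of those $\lamb\ge\bzero$ that are strictly smaller, in every coordinate, than some point of $\Lamb$. Each such $\lamb$ lies in $(1-\eps)\Lamb$ for some $\eps\in(0,1)$.

\begin{definition}
An algorithm is \emph{throughput optimal} on a network if the chain $X(\tau)=(\bQ(\tau),\bx(\tau))$, $\tau\in\Z_+$, is positive Harris recurrent for every $\lamb\in\Lamb^o$.
\end{definition}

\section{Main Results: Which Local Weights Are Optimal}\label{sec:main}

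A \emph{weight function} is a nondecreasing map $f:\R_+\to\R_+$, applied to vectors coordinatewise. It is \emph{slowly varying} if it is eventually positive and $f(2x)/f(x)\to1$ as $x\to\infty$. By monotonicity, $f(cx)/f(x)\to1$ then holds for every $c>0$.

\subsection{The Local Algorithm}

We use the algorithm of \cite{SS} with the weights
\[
W_i(t)=f\bigl(Q_i(\lfloor t\rfloor)\bigr).
\]
\begin{itemize}
\item[$\circ$] \emph{Wireless network.} The nodes have independent Poisson clocks of rate one. When its clock ticks, node $i$ stays inactive if it has an active neighbor. Otherwise it is set inactive with probability $1/(1+e^{W_i(t)})$ and active with the remaining probability, whether or not it has work.
\item[$\circ$] \emph{Circuit switched network.} Route $i$ issues requests at rate $e^{W_i(t)}$. A request is granted if the enlarged schedule lies in $\Omega$. It then admits a waiting flow, or a dummy flow if none is waiting.
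\end{itemize}

\subsection{Throughput Optimality}

\begin{theorem}\label{thm:fixed}
Fix a wireless or buffered circuit switched network, and let $\gamma_0=(12s)^{-2^{n+1}}$. If $f$ is an unbounded, slowly varying weight function with
\[
\limsup_{x\to\infty}\frac{f(x)}{\log x}<\gamma_0,
\]
then the local algorithm is throughput optimal on this network.
\end{theorem}

The choice $f(x)=\log\log(x+e)$ gives the conjecture of Shah and Shin. The choice $f(x)=\gamma\log(1+x)$ is covered for $0<\gamma<\gamma_0$. Note that $\gamma_0$ does not depend on the load.

\subsection{Instability \& the Threshold}

\begin{theorem}\label{thm:unstable}
Let $f$ be a weight function.
\begin{itemize}
\item[(i)] If $\liminf_{x\to\infty} f(x)/\log x>1/m$ for a positive integer $m$, then the local algorithm is not throughput optimal on a certain wireless network with $3m+3$ nodes.
\item[(ii)] If $\limsup_{x\to\infty} f(x)/\log x>0$, and $f(2x)\le 2f(x)$ for all large $x$, then the local algorithm is not throughput optimal on some wireless network.
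\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:iff}
For a weight function $f$ that is concave or slowly varying, the following are equivalent.
\begin{itemize}
\item[(a)] The local algorithm is throughput optimal on all networks of both types.
\item[(b)] The local algorithm is throughput optimal on all wireless networks.
\item[(c)] $f(x)\to\infty$ and $f(x)=o(\log x)$ as $x\to\infty$.
\end{itemize}
\end{theorem}

\section{Technical Preliminaries}\label{sec:prelim}

Constants in $O(\cdot)$ and $o(\cdot)$ may depend on the network, on $f$ and on $\lamb$. They are uniform over the initial states under consideration.

\subsection{Occupation Times Under Perturbed Rates}

\begin{lemma}\label{lem:occ}
Let $r$ be the rates of an irreducible Markov process on $\Omega$ that is reversible with respect to a probability $\pi$. Let $c_*$ be the least positive value of $\pi(\bx)r(\bx,\by)$ with $\bx\ne\by$. Let $\bx(t)$ be an adapted jump process on $\Omega$, $\tau$ a stopping time, and $\Delta\ge0$. Suppose that before time $\tau$, the intensity of jumps from the current state $\bx$ to $\by$ lies between $e^{-\Delta}r(\bx,\by)$ and $e^{\Delta}r(\bx,\by)$. Then for $T\ge N/c_*$ and every $\by\in\Omega$,
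\[
\mu(\by):=\frac1T\,\E\int_0^{T\wedge\tau}\ind{\bx(t)=\by}\,dt\ \le\ 2e^{2N\Delta}\pi(\by).
\]
\end{lemma}

\begin{proof}
List the values of $\mu/\pi$ as $h_1\ge\dots\ge h_N$. Since $\mu$ has mass at most one, $h_N\le1$. For $k<N$, let $S$ consist of the first $k$ states, and put
\[
c(S)=\sum_{\bx\in S,\,\by\notin S}\pi(\bx)r(\bx,\by)\ge c_* .
\]
The expected number of jumps out of $S$ by time $T\wedge\tau$ is at least $Te^{-\Delta}h_k\,c(S)$. By reversibility, the expected number of jumps into $S$ is at most $Te^{\Delta}h_{k+1}\,c(S)$. On every path the two numbers differ by at most one. Hence
\[
h_k\le e^{2\Delta}h_{k+1}+\frac{e^{\Delta}}{Tc_*}\le e^{2\Delta}\Bigl(h_{k+1}+\frac1N\Bigr).
\]
Iteration gives $h_1\le e^{2N\Delta}(h_N+1)$.
\end{proof}

\subsection{Queue Fluctuations}

Let $\lamb\in\Lamb$, and let $Y(t)$ be the total amount added to the queues plus the total amount removed from them in $(0,t]$. Then $\|\bQ(v)-\bQ(0)\|_1\le Y(t)$ for $v\le t$. In the wireless model $Y(t)\le(n+s)t$. In the circuit switched model, admissions exceed completions by at most $s$, so $Y(t)$ is stochastically dominated by $s$ plus a Poisson variable of mean $2st$. Thus, with $B=3(n+s)$ and integer $t\ge1$,
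\begin{equation}\label{eq:Y}
\E Y(t)\le Bt,\qquad \E\bigl[Y(t)^2\,\ind{Y(t)>Bt}\bigr]\to0\quad\text{as }t\to\infty .
\end{equation}

If queue $i$ is nonempty throughout $[0,t]$, then
\begin{equation}\label{eq:flow}
Q_i(t)-Q_i(0)=\int_0^t(\lambda_i-x_i(v))\,dv+\zeta_i(t).
\end{equation}
In the wireless model $\zeta_i(t)=A_i(t)-\lambda_it$. In the circuit switched model one further subtracts $x_i(t)-x_i(0)$ and the compensated counting process of completions on route $i$. These formulas define $\bzeta(t)$ on all paths, and $\E\|\bzeta(t)\|_1=O(\sqrt t)$.

\subsection{Criteria for Positive Harris Recurrence}

We use the following state dependent drift criterion; see \cite[Theorem 1]{FK} together with the petite set criterion in \cite{MT}. It is also the criterion used in \cite{SS}.

\begin{lemma}\label{lem:foster}
Let $L\ge0$ be a function on the state space whose sublevel sets are closed and petite. Suppose that
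\[
\E_\xi\bigl[L(X(g(\xi)))\bigr]-L(\xi)\le-h(\xi)\qquad\text{for all states }\xi,
\]
where $g$ takes positive integer values and is bounded on sublevel sets of $L$, and $h$ is bounded below. Suppose also that $\liminf h(\xi)>0$ and $\limsup g(\xi)/h(\xi)<\infty$ as $L(\xi)\to\infty$. Then $X$ is positive Harris recurrent.
\end{lemma}

\section{Proofs of Stability}\label{sec:stable}

\subsection{Proof Plan}

Fix $\lamb\in\Lamb^o$ and $\eps\in(0,1)$ with $\lamb\in(1-\eps)\Lamb$. Step One shows that over a suitable window the schedule nearly maximizes the initial weight for most of the time. Step Two approximates the total queue size by a piecewise linear function. Step Three derives negative drift, first under the hypothesis of Theorem \ref{thm:fixed} and then for concave $f$. Step Four checks that bounded sets are petite. Each step treats both models at once.

\subsection{Formal Proof}

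\subsubsection{Step One}

For a large number $\theta$, set
\[
T=\bigl\lceil e^{(s+2)\theta}\bigr\rceil,\qquad \cE=\{Y(T)\le BT\}.
\]
Given $\bQ(0)=\bq$, write $\bW=f(\bq)$ and $W^*=\max_{\by\in\Omega}\bW\cdot\by$. For $\eta>0$ let
\[
\cB_\eta=\{\by\in\Omega:\ \bW\cdot\by\le W^*-\eta\}.
\]

\begin{lemma}\label{lem:window}
Suppose that $(s+1)\|\bW\|_\infty\le(s+\frac32)\theta$, and that $|f(v)-W_i|\le\Delta$ whenever $v\ge0$ and $|v-q_i|\le BT$. If $\theta$ exceeds a constant depending only on the network, then for every initial schedule
\[
\E\Bigl[\mathbf I_{\cE}\int_0^T\ind{\bx(t)\in\cB_\eta}\,dt\Bigr]\le 2N\,s!\;T\,e^{2N\Delta-\eta}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the transition rates of the schedule when the weights are frozen at $\bW$. A feasible increase and a decrease of $x_i$ have rates $e^{W_i}/(1+e^{W_i})$ and $1/(1+e^{W_i})$ in the wireless model, and $e^{W_i}$ and $x_i$ in the circuit switched model. Detailed balance therefore holds in both models for
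\[
\pi(\bx)\propto e^{\bW\cdot\bx}\Big/\prod_i x_i! .
\]
Since $1\le\prod_ix_i!\le s!$, we have
\[
\pi(\bx)\le s!\,e^{\bW\cdot\bx-W^*},\qquad c_*\ge\frac{e^{-(s+1)\|\bW\|_\infty}}{2N\,s!}.
\]
In particular $T\ge N/c_*$ for large $\theta$.

Let $\tau=\inf\{t:Y(t)>BT\}$. Before $\tau$, each weight is within $\Delta$ of its initial value. The logarithm of each rate is a $1$-Lipschitz function of the weight, so Lemma \ref{lem:occ} applies. Sum its conclusion over $\cB_\eta$, and note that $\tau\ge T$ on $\cE$.
\end{proof}

\subsubsection{Step Two}

Put $K=12s$, $K_l=K^{2^{n-l}}$ for $1\le l\le n$, and $U=K_1$. Observe that
\begin{equation}\label{eq:K}
K_{l+1}K_{l+2}\cdots K_n=K_l/K .
\end{equation}

\begin{lemma}\label{lem:round}
Let $f$ be an unbounded, slowly varying weight function. For each large $R$, with $\theta=f(R)$, there is a function $\Phi:\R_+^n\to\R$ with the following properties.
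\begin{itemize}
\item[(a)] $\Phi$ is $1$-Lipschitz for $\|\cdot\|_1$, and $\sup_{\bq}\bigl|\Phi(\bq)-\|\bq\|_1\bigr|=o(R)$.
\item[(b)] If $R/2\le\|\bq\|_1\le2R$, then there are an integer $D\le U$ and a vector $\bp\in[0,1]^n\cap D^{-1}\Z^n$ such that $\|\bp\|_\infty=1$,
\[
\Bigl\|\bp-\frac{f(\bq)}{\theta}\Bigr\|_\infty\le\frac2{KD},
\qquad\text{and}\qquad
\Phi(\bq)-\Phi(\bq')\le\bp\cdot(\bq-\bq')\quad\text{for all }\bq'\in\R_+^n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $b\in(0,1)$ let $\psi(b)=\inf\{x:f(x)\ge b\theta\}$. As $R\to\infty$ we have $\psi(b)\to\infty$ and $f(\psi(b)/2)<b\theta\le f(2\psi(b))$. Slow variation therefore gives
\begin{equation}\label{eq:psi}
\psi(b)=o(R),\qquad f(c\,\psi(b))=(b+o(1))\theta\quad\text{for each fixed }c>0 .
\end{equation}

Consider a rational vector $\bp$ with $1=p_1\ge p_2\ge\dots\ge p_n\ge0$. Set $D_1=1$. For $l\ge2$, let $d_l$ be the reduced denominator of $D_{l-1}p_l$, and set $D_l=D_{l-1}d_l$. Call $\bp$ a \emph{label} if $d_l\le K_l$ for all $l\ge2$. The set of labels is finite and does not depend on $R$. For a label, $D=D_n$ is a common denominator of the coordinates, and \eqref{eq:K} gives
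\begin{equation}\label{eq:D}
KD\le D_lK_l\qquad(1\le l\le n).
\end{equation}
In particular $D\le U$. When $p_l>0$, put $b_l(\bp)=p_l-1/(D_lK_l)\in(0,1)$. Define
\[
c(\bp)=\sum_{l\ge2:\ p_l>0}\psi(b_l(\bp)),\qquad
\Phi(\bq)=\max_{\bp,\,\sigma}\Bigl\{\sum_l p_l\,q_{\sigma(l)}-c(\bp)\Bigr\},
\]
where $\bp$ ranges over labels and $\sigma$ over permutations. All slopes lie in $[0,1]^n$ and $\bone$ is a label. Thus $\Phi$ is $1$-Lipschitz and $\|\bq\|_1-c(\bone)\le\Phi(\bq)\le\|\bq\|_1$. Now (a) follows from \eqref{eq:psi}.

For (b), symmetry lets us assume that $q_1\ge\dots\ge q_n$. By the rearrangement inequality, the maximum is attained with $\sigma$ the identity and some label $\bp$. This $\bp$ is a subgradient of $\Phi$ at $\bq$, which is the last assertion of (b). Write $w_l=f(q_l)/\theta$. In view of \eqref{eq:D}, it remains to prove
\begin{equation}\label{eq:close}
|w_l-p_l|\le\frac1{D_lK_l}+o(1).
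\end{equation}
For $l=1$ this holds because $R/(2n)\le q_1\le2R$. Let $l\ge2$, and suppose that it holds for $l-1$.

\emph{Lower bound.} We may assume $p_l>0$. Replacing $p_l,\dots,p_n$ by zeros gives another label, and the terms of $c$ with index below $l$ do not change. Since $\bp$ is optimal, $nq_l\ge\psi(b_l(\bp))$. By \eqref{eq:psi}, $w_l\ge b_l(\bp)-o(1)$, as required.

\emph{Upper bound.} If $p_l=p_{l-1}$, then $D_l=D_{l-1}$. The bound then follows from $w_l\le w_{l-1}$ and $K_l\le K_{l-1}$.

Suppose that $p_l<p_{l-1}$. Write $D_{l-1}p_l=a/d$ in lowest terms, and let $a'/d'$ be the next larger reduced fraction with denominator at most $K_l$. Consecutive Farey fractions satisfy $a'd-ad'=1$ and $d+d'>K_l$ \cite[Chapter III]{HW}. Since $D_{l-1}p_{l-1}$ is an integer, the number $t=a'/(d'D_{l-1})$ is at most $p_{l-1}$. Hence
\[
\bp'=(p_1,\dots,p_{l-1},t,\dots,t)
\]
is a label. Its denominators from index $l$ onwards all equal $D_{l-1}d'$, so $b_j(\bp')\le b_l(\bp')$ for $j\ge l$. Optimality of $\bp$ now gives
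\[
(t-p_l)\,q_l\le(\bp'-\bp)\cdot\bq\le c(\bp')-c(\bp)\le n\,\psi(b_l(\bp')).
\]
The positive number $t-p_l$ belongs to a finite set independent of $R$. So \eqref{eq:psi} yields $w_l\le b_l(\bp')+o(1)$. Finally,
\[
b_l(\bp')-p_l=\frac1{D_{l-1}}\Bigl(\frac1{dd'}-\frac1{d'K_l}\Bigr)=\frac{K_l-d}{d'}\cdot\frac1{D_lK_l}<\frac1{D_lK_l}.
\]
This proves \eqref{eq:close}.
\end{proof}

\subsubsection{Step Three: Slowly Varying Weights}

Assume the hypothesis of Theorem \ref{thm:fixed}. Choose $\gamma<\gamma_0$ with $f(x)\le\gamma\log x$ for all large $x$. Since $N\le K^n$, $s+2\le K$ and $2^{n-1}+n+2\le2^{n+1}$, we have
\begin{equation}\label{eq:gamma}
\gamma(s+2)<\frac1{KNU}.
\end{equation}
Let $R$ be large and $\theta=f(R)$. Take $T$ from Step One and $\Phi$ from Step Two, and set
\[
\Delta=\frac{\theta}{KNU},\qquad\eta=\frac{\theta}{2U}.
\]
By \eqref{eq:gamma}, $T\le2R^{\gamma(s+2)}=o(R)$ and
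\begin{equation}\label{eq:small}
f(2BT)\le\gamma\bigl((s+2)\theta+O(1)\bigr)\le\Delta .
\end{equation}

\begin{lemma}\label{lem:drift}
For large $R$, from every state with $2R/3\le\|\bq\|_1\le4R/3$,
\[
\E\,\Phi(\bQ(T))-\Phi(\bq)\le-\eps T/2 .
\]
\end{lemma}

\begin{proof}
We first check the hypotheses of Lemma \ref{lem:window}. Slow variation gives $\|\bW\|_\infty\le f(2R)=(1+o(1))\theta$. If $|v-q_i|\le BT$, then either both numbers are at most $2BT$, or the larger is at most twice the smaller. Thus
\[
|f(v)-W_i|\le\max\Bigl\{f(2BT),\ \sup_{z\le2R}\bigl(f(2z)-f(z)\bigr)\Bigr\}\le\Delta .
\]
Here we used \eqref{eq:small}, and the supremum is $o(\theta)$ because $f$ is slowly varying and unbounded. Since $2N\Delta-\eta\le-\theta/(3U)$, Lemma \ref{lem:window} shows that
\begin{equation}\label{eq:bad}
\E\Bigl[\mathbf I_{\cE}\int_0^T\ind{\bx(t)\in\cB_\eta}\,dt\Bigr]=o(T).
\end{equation}

Now fix a path in $\cE$. Then $R/2\le\|\bQ(T)\|_1\le2R$. Let $\bp$ and $D$ be given by Lemma \ref{lem:round}(b) at the point $\bQ(T)$. We have
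\begin{equation}\label{eq:pW}
\|\bp-\bW/\theta\|_\infty\le\frac2{KD}+\frac\Delta\theta\le\frac3{KD}.
\end{equation}
This has two consequences.

First, \emph{every schedule outside $\cB_\eta$ maximizes $\bp\cdot\bx$ over $\Omega$.} Indeed, if $\bp\cdot\by>\bp\cdot\bx$, then the difference is at least $1/D$. By \eqref{eq:pW},
\[
\bW\cdot(\by-\bx)\ge\theta\Bigl(\frac1D-\frac{6s}{KD}\Bigr)=\frac{\theta}{2D}\ge\eta,
\]
so $\bx\in\cB_\eta$. The maximum of $\bp\cdot\bx$ is at least $\|\bp\|_\infty=1$, and $\lamb\in(1-\eps)\Lamb$. Therefore $\bp\cdot(\lamb-\bx)\le-\eps$ for $\bx\notin\cB_\eta$. For $\bx\in\cB_\eta$ we have $\bp\cdot(\lamb-\bx)\le s$.

Second, \emph{every queue with $p_i>0$ is nonempty throughout $[0,T]$.} Indeed $p_i\ge1/D$, so \eqref{eq:pW} gives $W_i\ge3\theta/(4U)>\Delta$. Then $q_i>2BT$ by \eqref{eq:small}.

Using \eqref{eq:flow}, we conclude that on $\cE$
\[
\Phi(\bQ(T))-\Phi(\bq)\le\bp\cdot(\bQ(T)-\bq)\le-\eps T+(s+1)\int_0^T\ind{\bx(t)\in\cB_\eta}\,dt+\|\bzeta(T)\|_1 .
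\]
The random vector $\bp$ does not appear on the right. Off $\cE$ the left side is at most $Y(T)$. Taking expectations and using \eqref{eq:Y} and \eqref{eq:bad} gives the bound $-\eps T+o(T)$.
\end{proof}

Start now from any state with $\|\bq\|_1=R$, and put $g=T\lfloor R/(3BT)\rfloor$, so that $g\sim R/(3B)$. By \eqref{eq:Y}, $\rho:=\Pr(Y(g)>Bg)=o(1)$. Hence each of the $g/T$ consecutive windows begins, with probability at least $1-\rho$, in a state to which Lemma \ref{lem:drift} applies. From any other state, the expected increase of $\Phi$ over a window is at most $BT$. Summing over the windows,
\[
\E\,\Phi(\bQ(g))-\Phi(\bq)\le-\tfrac12\eps(1-\rho)g+B\rho g .
\]
By Lemma \ref{lem:round}(a), for large $R$,
\[
\E\|\bQ(g)\|_1-\|\bq\|_1\le-\eps g/4 .
\]
This is the drift condition of Lemma \ref{lem:foster} with $L=\|\bq\|_1$ and $h=\eps g/4$. For the remaining bounded set of states, take $g=1$ and $h=-B$.

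\subsubsection{Step Three: Concave Weights}

Let $f$ be concave and unbounded, with $f(x)=o(\log x)$. No rounding is needed in this case, and we use the Lyapunov function of \cite{SS},
\[
L(\bq)=\sum_i\int_0^{q_i}f(v)\,dv .
\]
Let $\theta=f(\|\bq\|_\infty)$ be large, and put $\Delta=f(BT)$ and $\eta=\eps\theta/2$. Since $\log(BT)=O(\theta)$, we have $\Delta=o(\theta)$. Concavity and $f\ge0$ give $|f(v)-f(v')|\le f(|v-v'|)$. So Lemma \ref{lem:window} applies, and \eqref{eq:bad} holds again. As $W^*\ge\theta$, we have $\bW\cdot(\lamb-\bx)\le-\eps\theta/2$ for $\bx\notin\cB_\eta$. For all $\bx$ we have $\bW\cdot(\lamb-\bx)\le s\theta$.

Put $p_i=W_i\ind{q_i>BT}$. Then $0\le W_i-p_i\le\Delta$, and on $\cE$ we have $\|f(\bQ(T))-\bp\|_\infty\le2\Delta$. By convexity of $L$ and \eqref{eq:flow}, on $\cE$,
\begin{align*}
L(\bQ(T))-L(\bq)&\le f(\bQ(T))\cdot(\bQ(T)-\bq)\le\bp\cdot(\bQ(T)-\bq)+2\Delta BT\\
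&\le\int_0^T\bW\cdot(\lamb-\bx(t))\,dt+\theta\|\bzeta(T)\|_1+(2B+s)\Delta T .
\end{align*}
On every path the left side is at most $(\theta+f(Y(T)))\,Y(T)$, and $f(v)\le f(1)(1+v)$. By \eqref{eq:Y} and \eqref{eq:bad},
\[
\E L(\bQ(T))-L(\bq)\le-\eps\theta T/2+o(\theta T)\le-\eps\theta T/4 .
\]
We may thus take $g=T$ and $h=\eps\theta T/4$ in Lemma \ref{lem:foster}. On the remaining bounded set take $g=1$. The same pathwise bound shows that the drift there is bounded above.

\subsubsection{Step Four}

Write $\bzero$ for the state with empty queues and empty schedule. The next lemma and its proof follow \cite{SS}.

\begin{lemma}\label{lem:zero}
Let $f$ be any weight function and $\lamb\in\Lamb^o$. For each positive integer $M$ there are an integer $t\ge1$ and $\rho>0$ such that $\Pr(X(t)=\bzero)\ge\rho$ from every state with $\|\bq\|_\infty\le M$.
\end{lemma}

\begin{proof}
We prescribe the events in a fixed number of unit time slots. Let there be no arrivals, so that all weights stay in $[0,f(M)]$.

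In the wireless model, every node ticks once in the first slot and is set inactive. Then each node in turn becomes active, stays so for $M$ full slots, and becomes inactive. No other ticks occur. In the circuit switched model, all flows in service complete in the first slot and no request is made. Then each route in turn receives $M$ slots. Each of these contains a single request, made by that route, and the admitted flow completes within the slot.

The event prescribed for each slot has conditional probability bounded away from zero, and the final state is $\bzero$.
\end{proof}

The sublevel sets of both Lyapunov functions are closed and bounded, so they are petite by Lemma \ref{lem:zero}. Lemma \ref{lem:foster} now proves Theorem \ref{thm:fixed}. It also proves throughput optimality on every network for unbounded concave $f$ with $f(x)=o(\log x)$.

\section{Proofs of Theorems \ref{thm:unstable} \& \ref{thm:iff}}\label{sec:unstable}

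Let $\tau_{\bzero}$ be the return time of $X$ to $\bzero$. By Lemma \ref{lem:zero}, any invariant probability gives positive mass to $\bzero$. Positive Harris recurrence would then imply $\E_{\bzero}\tau_{\bzero}<\infty$, by Kac's theorem. We shall construct networks in which this mean is infinite.

\subsection{The Network}

Fix positive integers $k$ and $m$. The graph has three \emph{hub} groups $\cH_1,\cH_2,\cH_3$ with $k$ nodes each, and three \emph{guard} groups $\cG_1,\cG_2,\cG_3$ with $m$ nodes each. For $a\ne b$, every node of $\cH_a$ is adjacent to every node of $\cH_b\cup\cG_b$. There are no other edges. All nodes have arrival rate
\[
\lambda=\tfrac13-\eps,\qquad0<\eps\le\tfrac1{12}.
\]
The three sets $\cH_a\cup\cG_a$ are independent and cover the nodes, so $\lamb\in\Lamb^o$.

A group is \emph{on} when at least one of its nodes is active. While a group is on, none of its nodes has an active neighbor. At most one hub group is on at a time, and none is on while two guard groups are on. Let $S_a(t)$ be the time in $[0,t]$ during which $\cH_a$ is on, and let $I(t)$ be the time during which no hub group is on. Then
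\begin{equation}\label{eq:budget}
S_1(t)+S_2(t)+S_3(t)+I(t)=t,\qquad Q_j(t)\ge Q_j(0)+A_j(t)-S_a(t)\quad(j\in\cH_a).
\end{equation}
A \emph{period} of $\cH_a$ is a maximal interval during which it is on. We denote its endpoints by $\alpha<\beta$ and its length by $\ell$.

To realize the algorithm, attach an independent uniform mark to each clock tick. A node with no active neighbor is set inactive at a tick exactly when the mark is below $1/(1+e^{W_j(t)})$. Let $\cF_t$ be the filtration generated by ticks, marks and arrivals.

\subsection{Proof Plan}

During a period of one hub group, two guard groups accumulate work. With probability bounded below, these two groups then seize the medium and exclude all hubs for a time proportional to the length of the period. When $\eps$ is small, the hubs cannot afford this loss. Under the hypothesis of (i), periods of every length cause such a loss. Under that of (ii), only certain ranges of lengths may do so, and we show that these ranges delay the return to $\bzero$ for an exponentially long time.

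\subsection{Formal Proof}

\subsubsection{Step One: Lost Time}

\begin{lemma}\label{lem:hold}
Let $C$ be one of the six groups, and let $t$ be a stopping time at which all nodes of $C$ are active. Let $v$ and $w_j$, $j\in C$, be $\cF_t$-measurable, and suppose that $W_j\ge w_j$ throughout $[t,t+v]$. Given $\cF_t$, the probability that $C$ fails to stay on throughout $[t,t+v]$ is at most $|C|\,v\exp(-\sum_{j\in C}w_j)$.
\end{lemma}

\begin{proof}
Call node $j$ \emph{low} at a given time if it has ticked since $t$ and its latest mark is below $1/(1+e^{w_j})$. When $C$ first goes off, one of its nodes has just ticked and all of its nodes are low. At any fixed time the nodes are low independently, node $j$ with probability at most $e^{-w_j}$. So the expected number of ticks of $C$ in $[t,t+v]$ after which all its nodes are low is at most $|C|\,v\prod_je^{-w_j}$.
\end{proof}

Choose $\ell_*=\ell_*(m)\ge16$ so that the following holds for all $\ell\ge\ell_*$. A binomial variable with at least $\ell-1$ trials and success probability at least $1/4$ is below $\ell/8$ with probability at most $1/(4m)$. For $\ell_0\ge\ell_*$, put
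\[
\cL=[0,\ell_0]\cup\bigl\{\ell:\ e^{mf(\ell/16)}\ge4m\ell\bigr\}.
\]

\begin{lemma}\label{lem:waste}
There is $\kappa\in(0,1)$, depending only on $k$, $m$ and $\ell_0$, such that for every initial state, every $a$ and every $t$,
\[
\E I(t)\ge\kappa\,\E\sum\ell\,\ind{\ell\in\cL,\ \beta+\ell\le t}.
\]
The sum is over the periods of $\cH_a$ that begin after time $0$.
\end{lemma}

\begin{proof}
Consider one such period, and let $J$ be the time from $\beta$ until a hub is next active. We claim that on $\{\ell\in\cL\}$,
\begin{equation}\label{eq:J}
\Pr\bigl(J\ge\ell/\ell_0\mid\cF_\alpha,\beta\bigr)\ge\rho:=\tfrac14e^{-3k}(2e)^{-2m}.
\end{equation}
The intervals $(\beta,\beta+J)$ that follow different periods are disjoint, so the lemma follows from \eqref{eq:J} with $\kappa=\rho/\ell_0$.

If $\ell\le\ell_0$, it is enough that no hub ticks in $(\beta,\beta+1]$. This has probability $e^{-3k}$.

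Suppose that $\ell>\ell_0$. The time $\beta$ is determined by $\cF_\alpha$ and by the later ticks, marks and arrivals of the nodes of $\cH_a$. Hence the arrivals after $\alpha$ to the $2m$ guards outside $\cG_a$ are independent of $(\cF_\alpha,\beta)$. These guards are not served during the period. With conditional probability at least $1/2$, all of them therefore have queues of size at least $\ell/8$ at time $\beta$.

Given $\cF_\beta$, the following event has probability $e^{-3k}(2e)^{-2m}$: during $(\beta,\beta+1]$ no hub ticks, and each of these guards ticks exactly once, with a mark above $1/2$. On this event they are all active at time $\beta+1$. Their weights are at least $f(\ell/16)$ throughout $[\beta+1,\beta+\ell/16]$. By Lemma \ref{lem:hold}, the probability that one of the two groups goes off in this interval is at most $2m\ell e^{-mf(\ell/16)}\le1/2$. If neither does, then $J\ge\ell/16\ge\ell/\ell_0$. This proves \eqref{eq:J}.
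\end{proof}

\subsubsection{Step Two: Proof of Theorem \ref{thm:unstable}(i)}

Take $k=1$, so that the graph has $3m+3$ nodes. By hypothesis we can choose $\ell_0$ so large that $\cL=\R_+$. Set $\eps=\kappa/24$.

Suppose that $\E_{\bzero}\tau_{\bzero}<\infty$, and start from $\bzero$. The visits to $\bzero$ form a renewal process with finite mean. Hence the longest renewal interval that meets $[0,t]$ has length $o(t)$ almost surely. It follows that $\|\bQ(t)\|_1=o(t)$, and that the longest period beginning before $t$ has length $\bar\ell=o(t)$. By \eqref{eq:budget} and the law of large numbers, almost surely
\[
S_a(t)\ge\lambda t-o(t)\quad(a=1,2,3),\qquad I(t)\le3\eps t+o(t).
\]
A period that begins before $t$ and has $\beta+\ell>t$ must begin after $t-2\bar\ell$. So the sum in Lemma \ref{lem:waste} is at least $S_a(t)-2\bar\ell\ge\lambda t-o(t)$. Divide by $t$ and apply bounded convergence. This gives $3\eps\ge\kappa\lambda\ge\kappa/4$, which contradicts the choice of $\eps$. \qed

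\subsubsection{Step Three: Drift on a Range of Scales}

We turn to (ii). By (i), we may assume that $\liminf f(x)/\log x=0$. Choose $k$ with $\limsup f(x)/\log x>3/k$, and put
\[
\delta=(40k)^{-2},\qquad m=2/\delta,\qquad\ell_0=\ell_*(m).
\]
There are arbitrarily large integers $y$ with $kf(y)\ge3\log y$. For such a $y$, let $u$ be the least integer above $y$ with $f(u)\le\delta\log u$. Define
\[
w=\frac{\log u}{40k},\qquad M=\inf\{x:f(x)\ge w\},\qquad T=\lceil u^{1/4}\rceil .
\]
This $T$ replaces the window length of Section \ref{sec:stable}. All limits below are taken as $y\to\infty$, with the network fixed.

We have $3\log y\le kf(u)\le w/40$. Thus $y\le u^{1/4800}$ and $M\ge u$. From $f(M/2)<w\le f(2M)$ and the hypothesis $f(2x)\le2f(x)$, we obtain
\begin{equation}\label{eq:M}
f(2M)\le4w,\qquad f(M/16)\ge w/32\ge3\log y .
\end{equation}
If $16y\le\ell\le u$, then $j=\lfloor\ell/16\rfloor$ lies in $[y,u)$, so $e^{mf(\ell/16)}\ge j^{m\delta}=j^2\ge4m\ell$. Therefore
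\begin{equation}\label{eq:range}
[16y,u]\subset\cL .
\end{equation}
Call a hub group \emph{ready} if all its queues are at most $M$ and, in addition, either all of them are at least $u^{1/3}$ or one of them is at least $M/8$.

\begin{lemma}\label{lem:ready}
There is $\kappa_1\in(0,1)$, independent of $y$ and $\eps$, such that if $\cH_a$ is ready at time $0$, then
\[
\E I(T)\ge\kappa_1\E S_a(T)-o(T).
\]
\end{lemma}

\begin{proof}
Each queue changes by at most $T$ during $[0,T]$. By \eqref{eq:M} and $kf(y)\ge3\log y$, there are constants $w_j$ such that throughout $[0,T]$
\[
w_j\le W_j\le4w\quad(j\in\cH_a),\qquad\sum_{j\in\cH_a}w_j\ge3\log y .
\]
Consider any unit interval in $[0,T]$. Whatever the past, with probability at least $(2e)^{-k}e^{-4kw}=(2e)^{-k}u^{-1/10}$ each node of $\cH_a$ ticks exactly once in this interval and is set inactive. Put $\ell_1=u^{1/5}$. It follows that with probability $1-o(1)$, no subinterval of $[0,T]$ of length $\ell_1$ has $\cH_a$ on throughout. It also follows that $\Pr(\ell>\ell_1\mid\cF_\alpha)=o(1)$ for a period with $0<\alpha\le T-2\ell_1$. Writing $\sum'$ for a sum over such periods, we get
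\begin{equation}\label{eq:Sa}
\E S_a(T)\le\E\sum\nolimits'\ell\,\ind{\ell\le\ell_1}+3\ell_1+o(T).
\end{equation}

For such a period, with conditional probability $(2e)^{-k}$ every node of $\cH_a$ ticks exactly once in $(\alpha,\alpha+1]$, with a mark above $1/2$. The group then stays on, and all its nodes are active at time $\alpha+1$. By Lemma \ref{lem:hold}, it stays on for a further time $16y$, except with probability at most $16ky\cdot y^{-3}$. So for large $y$,
\[
\Pr(16y\le\ell\le\ell_1\mid\cF_\alpha)\ge\rho_1:=\tfrac12(2e)^{-k}.
\]
Consequently
\[
\E\bigl[\ell\,\ind{\ell<16y}\mid\cF_\alpha\bigr]\le16y\le\rho_1^{-1}\,\E\bigl[\ell\,\ind{16y\le\ell\le\ell_1}\mid\cF_\alpha\bigr].
\]
The periods in $\sum'$ with $16y\le\ell\le\ell_1$ satisfy $\beta+\ell\le T$, and $\ell\in\cL$ by \eqref{eq:range}. Lemma \ref{lem:waste} and \eqref{eq:Sa} now give the result with $\kappa_1=\kappa/(1+1/\rho_1)$.
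\end{proof}

Set $\eps=\kappa_1/24$. Let $q_a^-$ and $q_a^+$ be the smallest and the largest queue size in $\cH_a$. For either sign, define
\[
Z^\pm=q_1^\pm+q_2^\pm+q_3^\pm+\kappa_1\max_aq_a^\pm .
\]
Over a window of length $T$, each of $Z^+$ and $Z^-$ changes by at most $4T$. By \eqref{eq:budget}, each $q_b^\pm$ increases by at least $\lambda T-S_b(T)-\|\bzeta(T)\|_\infty$.

Let $Z$ be either $Z^+$ or $Z^-$. Suppose that at time $0$ the maximum in $Z$ is attained by a ready group $\cH_a$. Then, for large $y$,
\begin{align}
\E[Z(T)-Z(0)]&\ge-3\eps T+\E I(T)+\kappa_1\bigl(\lambda T-\E S_a(T)\bigr)-O(\sqrt T)\notag\\
&\ge\Bigl(\frac{\kappa_1}4-\frac{\kappa_1}8\Bigr)T-o(T)\ \ge\ \frac{\kappa_1T}{10}.\label{eq:up}
\end{align}
Put $c=\kappa_1/160$. Since $e^{-v}\le1-v+v^2$ for $|v|\le1$, the same supposition gives
\begin{equation}\label{eq:super}
\E\exp\bigl(-c\,(Z(T)-Z(0))/T\bigr)\le1-\frac{c\kappa_1}{10}+16c^2=1 .
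\end{equation}

\subsubsection{Step Four: Proof of Theorem \ref{thm:unstable}(ii)}

Start from $\bzero$, and let $z=\lceil u^{1/2}\rceil$. Consider the event that in each of the first $z$ slots no clock ticks and every hub receives a packet. Its probability is at least $e^{-Cz}$, where $C$ depends only on $k$ and $m$. On this event all hub queues equal $z$ at time $z$, so $Z^-\ge3z$. From then on, we observe the chain every $T$ time units.

\emph{Climbing to level $M$.} Stop as soon as $Z^-<2z$ or some hub queue exceeds $M$. Before this time $\max_aq_a^-\ge Z^-/4\ge u^{1/3}$, so the maximizing group is ready. Also $Z^-$ is bounded until then, so \eqref{eq:up} shows that we stop almost surely. By \eqref{eq:super} and optional stopping, the probability of stopping with $Z^-<2z$ is at most $e^{-cz/T}\le1/2$. Otherwise we stop with $Z^+>M$.

\emph{Remaining high.} Start from a state with $Z^+>M$, and let $\nu$ be the number of windows until $Z^+<M/2$ is first observed. When $M/2\le Z^+\le M$, the largest hub queue lies in $[M/8,M]$, so its group is ready. By \eqref{eq:super}, $e^{-cZ^+/T}$ then does not increase in expectation over the next window. When $Z^+>M$, it increases by at most $e^{4c}e^{-cM/T}$. Hence, for every integer $r\ge0$,
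\[
e^{-cM/(2T)}\Pr(\nu\le r)\le(1+re^{4c})\,e^{-cM/T}.
\]
For $r=\lfloor e^{cM/(4T)}\rfloor$ and large $y$, this gives $\Pr(\nu\le r)\le1/2$.

Every window in these two stages begins with the relevant $Z$ larger than $4T$, so it contains no visit to $\bzero$. We conclude that
\[
\E_{\bzero}\tau_{\bzero}\ge\tfrac14\,e^{-Cz}\bigl\lfloor e^{cM/(4T)}\bigr\rfloor .
\]
Now $z\le2u^{1/2}$ and $M/T\ge u^{3/4}/2$, so the right side tends to infinity with $y$. Neither the network nor the arrival rates depend on $y$. Therefore $\E_{\bzero}\tau_{\bzero}=\infty$. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

Clearly (a) implies (b). Section \ref{sec:stable} shows that (c) implies (a), by Theorem \ref{thm:fixed} when $f$ is slowly varying and by the second part of Step Three when $f$ is concave.

Suppose that (c) fails. If $f$ is bounded, consider a single isolated node. Its long run fraction of active time is at most $e^{\sup f}/(1+e^{\sup f})<1$. Its queue therefore grows linearly when the arrival rate is close enough to one, and (b) fails. If $f$ is unbounded, then $\limsup f(x)/\log x>0$. Both concave and slowly varying weight functions satisfy $f(2x)\le2f(x)$ for large $x$. So (b) fails by Theorem \ref{thm:unstable}(ii). \qed

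\section{Discussion}\label{sec:discuss}

The algorithm of \cite{SS} needs no information about other queues in either model. Among concave or slowly varying weight functions, those that work on every network are exactly the unbounded ones of smaller order than the logarithm. On a fixed network, sufficiently small multiples of the logarithm work as well.

Two questions remain open. The first is the best exponent $\gamma$ for the weight $\gamma\log(1+x)$ on a given network. Theorem \ref{thm:fixed} guarantees a value that is doubly exponentially small in $n$. Theorem \ref{thm:unstable}(i) gives graphs on $n=3m+3$ nodes on which every $\gamma>3/(n-3)$ fails. The informal argument in \cite{GBW} points to stability for $\gamma<1/s$, which we neither prove nor refute.

The second question concerns the circuit switched model. Our stability results cover it, but our counterexamples are wireless networks. We have not shown that the condition $f(x)=o(\log x)$ is necessary for optimality on circuit switched networks alone.

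\end{document}
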